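\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\bone}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hf}{\tfrac12}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamic scaling of invasion percolation]{Dynamic scaling of invasion percolation on the plane and its two exponents}
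\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the order in which invasion percolation, without trapping, visits the sites of the triangular lattice. In 1988, \textsc{Furuberg}, \textsc{Feder}, \textsc{Aharony} and \textsc{J\o ssang} proposed that the distance $r$ between two sites invaded $t$ steps apart obeys a scaling law in the single variable $u=r^D/t$, with a power law at either end. We prove this law up to multiplicative constants, for lags averaged over a window $[t,Kt]$, and we determine both exponents: (i) an atypically short distance has probability $u^{127/91+o(1)}$ as $u\to0$, and (ii) an atypically long distance has probability $u^{-36/91+o(1)}$ as $u\to\infty$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\textit{Invasion percolation} was introduced by \textsc{Lenormand} and \textsc{Bories} in \cite{LB}, by \textsc{Chandler}, \textsc{Koplik}, \textsc{Lerman} and \textsc{Willemsen} in \cite{CKLW}, and by \textsc{Wilkinson} and \textsc{Willemsen} in \cite{WW} to describe the slow displacement of one fluid by another in a porous medium. Every site of a lattice receives a random resistance, and a cluster grows by annexing, at each step, the least resistant site on its boundary. The rule has no parameter, yet the cluster resembles a critical percolation cluster. Its growth is very uneven. It stays in one region for a while and then jumps to a distant part of the boundary.

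\medskip

\textsc{Furuberg}, \textsc{Feder}, \textsc{Aharony} and \textsc{J\o ssang} quantified this behavior in \cite{FFAJ}. They measured the probability density $N(r,t)$ of the distance between two sites invaded $t$ steps apart, and proposed the \textit{dynamic scaling law}
\begin{equation}\label{eq:law}
N(r,t)\approx r^{-1}f(r^D/t),\qquad f(u)\approx u^{a}\;\;(u\ll1),\qquad f(u)\approx u^{-b}\;\;(u\gg1),
\end{equation}
where $D$ is the fractal dimension of the cluster. Their simulations, in which enclosed regions were trapped and never invaded, gave $a\approx1.4$ and $b\approx0.6$. Heuristic treatments based on a decomposition of the growth into bursts are due to \textsc{Roux} and \textsc{Guyon} (see \cite{RG}, and also \cite{Mas}). The law was later observed in drainage experiments (see \cite{MMFT}).

\medskip

The rigorous theory of the planar model, which starts with \cite{CCN}, deals with the invasion without trapping. It includes the volume growth of the cluster (see \cite{Zh}, \cite{Ja}), its local convergence to the incipient infinite cluster (see \cite{Ja}), the sizes of its ponds and the locations of its outlets (see \cite{BJV}, \cite{DSV}, \cite{DS}), and the scaling limit of the invasion tree (see \cite{GPS2}). These results describe the invaded set and its large bottlenecks. In contrast, \eqref{eq:law} depends on the order of invasion inside the bulk of the cluster, which is decided by sites with slightly subcritical resistances. We are not aware of a proof of \eqref{eq:law} in the literature.

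\medskip

We work on the triangular lattice $\TT$ and write $|v|$ for the graph distance from $v$ to the origin. Let $(U(v))_{v\in\TT}$ be independent and uniform on $[0,1]$. Put $X_0=0$, and let $X_{i+1}$ be the site of least weight $U$ among the sites outside $\cS_i:=\{X_0,\ldots,X_i\}$ that have a neighbor in $\cS_i$. We run the process until the breakthrough time $\tau_R:=\min\{i:|X_i|\ge R\}$. For positive integers $r$ and $t\le t'$, let
\begin{align*}
N_R^-(r;t,t')&:=\#\{(i,k):\ i\ge0,\ t\le k\le t',\ i+k\le\tau_R,\ |X_{i+k}-X_i|\le r\},\\
N_R^+(r;t,t')&:=\#\{(i,k):\ i\ge0,\ t\le k\le t',\ i+k\le\tau_R,\ |X_{i+k}-X_i|\ge r\}.
\end{align*}
Given an integer $K\ge2$, the quantities
\[
\Phi^\pm_R(r,t):=\frac{\EE\, N^\pm_R(r;t,Kt)}{(Kt-t+1)\,\EE\,\tau_R}
\]
are the frequencies with which the growth point is at distance at least, or at most, $r$ from its earlier position after a lag chosen uniformly in $[t,Kt]$.

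\medskip

Let $\pi_1(n)$ and $\pi_4(n)$ be the probabilities of one open arm and of four alternating arms to distance $n$ in critical site percolation, and set
\[
s(n):=n^2\pi_1(n),\qquad \eps(n):=\frac1{n^2\pi_4(n)},\qquad \xi(t):=\min\{n\ge1:\ s(n)\ge t\}.
\]
Thus $s(n)=n^{91/48+o(1)}$ is the volume of a large critical cluster at scale $n$, and $\eps(n)=n^{-3/4+o(1)}$ is the width of the critical window at that scale. The next theorem collects Propositions \ref{prop:upper}, \ref{prop:short} and \ref{prop:long}, together with Corollary \ref{cor:tau}.

\begin{theorem}\label{thm:main}
There are integers $K_0$ and $r_0$ such that, for each integer $K\ge K_0$, one can find $0<c_K<C_K<\infty$ with the following property. Let $r\ge r_0$ and $\xi:=\xi(t)\ge r_0$.
\begin{enumerate}[(a)]
\item If $r\le\xi$, then
\[
c_K\,\frac{s(r)}{t}\,\frac{\eps(\xi)}{\eps(r)}\le\liminf_{R\to\infty}\Phi_R^-(r,t)\le\limsup_{R\to\infty}\Phi_R^-(r,t)\le C_K\,\frac{s(r)}{t}\,\frac{\eps(\xi)}{\eps(r)}.
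\]
\item If $r\ge\xi$, then
\[
c_K\,\frac{\eps(r)}{\eps(\xi)}\le\liminf_{R\to\infty}\Phi_R^+(r,t)\le\limsup_{R\to\infty}\Phi_R^+(r,t)\le C_K\,\frac{\eps(r)}{\eps(\xi)}.
\]
\end{enumerate}
\end{theorem}

Since $s(\xi(t))$ is comparable to $t$, the arm exponents recalled in (P1) below turn the theorem into the following statement.

\begin{corollary}
Put $u=s(r)/t$. Uniformly in $r$ and $t$, the bounds in Theorem \ref{thm:main}(a) are $u^{127/91+o(1)}$ as $u\to0$, and those in Theorem \ref{thm:main}(b) are $u^{-36/91+o(1)}$ as $u\to\infty$. That is, the exponents in \eqref{eq:law} are
\[
a=\frac{127}{91}=1.395\ldots,\qquad b=\frac{36}{91}=0.395\ldots,\qquad\text{and, in particular,}\quad a=1+b.
\]
\end{corollary}

\begin{rmk}
The bounds vary polynomially with $r$. By subtraction, they also hold for the frequency of a distance in $[r/\Lambda,r]$, respectively in $[r,\Lambda r]$, when $\Lambda$ is a large constant. This is the form in which \eqref{eq:law} is usually stated. We point out what is not proved here. We do not show that a limiting function $f$ exists, we do not treat a single fixed lag, and we do not treat the model with trapping, whose exponents need not be the same.
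\end{rmk}

Both exponents come from one mechanism. A region of diameter $n$ may be accessible only through a single site, and the probability that this site has its weight in a given near-critical interval of length $\delta$ is of order $\delta/\eps(n)$. A late return to a small ball is typically a visit to such a region of diameter $r$, whose entrance has weight within $\eps(\xi)$ of $\hf$. A long jump is typically the departure from such a region of diameter $\xi$, whose entrance has weight within $\eps(r)$ of $\hf$.

\medskip

Section \ref{se:prelim} lists the facts on near-critical percolation that we use and derives a bound for arm events with several centers. Section \ref{se:order} relates the order of invasion to these events. The upper bounds of Theorem \ref{thm:main} are proved in Section \ref{se:upper} and the lower bounds in Section \ref{se:lower}. The appendix estimates the probability of the local configuration from which the lower bounds are built.

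\section{Preliminaries on near-critical percolation}\label{se:prelim}

We write $B(v,n)=\{w:|w-v|\le n\}$, $\partial B(v,n)=\{w:|w-v|=\lfloor n\rfloor\}$ and $A(v;m,n)=B(v,n)\setminus B(v,m)$. A crossing of an annulus is a path in it from its innermost to its outermost layer, and a circuit in an annulus is required to surround the center. The constants $c,C\in(0,\infty)$ are absolute unless they carry a subscript, and $\asymp$ means equality up to such constants. We discard the null event that two weights coincide or that some weight equals $\hf$.

\medskip

A site is \textit{$p$-open} if its weight is at most $p$, and \textit{$p$-closed} otherwise. Almost surely, all $\hf$-open clusters are finite. An annulus has \textit{one arm} if it has a $\hf$-open crossing. For $p\le\hf$, it has \textit{four arms at level $p$} if it has four disjoint crossings that are alternately $\hf$-open and $p$-closed. Let $\pi_1(m,n)$ and $\pi_4(m,n)$ be the probabilities that $A(0;m,n)$ has one arm and four arms at level $\hf$, respectively. Both are $1$ for an empty annulus, and $\pi_j(n):=\pi_j(0,n)$. We take the following results from the literature.

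\begin{enumerate}
\item[(P1)] For $j\in\{1,4\}$ and $l\le m\le n$, one has $\pi_j(l,n)\asymp\pi_j(l,m)\pi_j(m,n)$. With $\alpha_1=5/48$ and $\alpha_4=5/4$, for every $\delta>0$ and $1\le m\le n$,
\[
c_\delta(m/n)^{\alpha_j+\delta}\le\pi_j(m,n)\le C_\delta(m/n)^{\alpha_j-\delta}
\]
(see \cite{LSW}, \cite{SW}, \cite{No}).
\item[(P2)] For $p\ne\hf$ there is a characteristic length $L(p)\ge1$ with $|p-\hf|\asymp\eps(L(p))$. The probability that $A(0;n,2n)$ has a $p$-open crossing when $p<\hf$, or a $p$-closed crossing when $p>\hf$, is at most $Ce^{-cn/L(p)}$ (see \cite{Ke2}, \cite{No}). We put $L(\hf)=\infty$.
\item[(P3)] Fix $\lambda<\infty$. At scales $n\le\lambda L(p)$, and with constants depending only on $\lambda$, the Russo--Seymour--Welsh (RSW) bounds hold for $p$-open and $p$-closed crossings. The probabilities of one $p$-open arm and of four alternating $p$-open and $p$-closed arms in $A(0;m,n)$ are comparable to $\pi_1(m,n)$ and $\pi_4(m,n)$. This remains true if the four arms are required to be well separated, so that they can be extended along prescribed disjoint corridors of size comparable to $n$ (see \cite{Ke2}, \cite{No}).
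\item[(P4)] For $p<\hf$ and $m\le n\le L(p)$, the annulus $A(0;m,n)$ has four arms at level $p$ with probability at most $C\pi_4(m,n)$ (see \cite[Lemma 8.4]{GPS1} and \cite[Section 2]{GPS2}, as well as \cite{DSV} for the square lattice).
\end{enumerate}

By (P1), multiplying a radius by a bounded factor changes $\pi_1$, $\pi_4$, $s$ and $\eps$ by bounded factors. Moreover, $s$ and $s\eps$ grow polynomially, while $\eps$ decays polynomially. We also obtain, for every finite non-empty $V\subset\TT$,
\begin{equation}\label{eq:sums}
\sum_{w\in B(v,n)}\pi_1(\dist(w,V))\le C|V|\,s(n),\qquad \sum_{y\in B(0,n)}\pi_4(|y|)\le\frac C{\eps(n)},
\end{equation}
and, from (P2) and (P4),
\begin{gather}
\mathrm{Leb}\{p:\ L(p)\ge n\}\le C\eps(n),\label{eq:leb}\\
\PP\big(A(0;m,n)\text{ has four arms at level }p\big)\le C\pi_4(m,n)\big(1+n/L(p)\big)^2.\label{eq:four}
\end{gather}
In \eqref{eq:four} there is no restriction on $n$, since the part of the annulus beyond $L(p)$ can be dropped and $\pi_4(l,n)\ge c(l/n)^2$.

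\medskip

All four-arm events in this paper arise as follows.

\begin{lemma}\label{le:planar}
Let $p\le\hf$ and let $H$ be a $p$-open cluster of $\TT\setminus\{z\}$. Suppose that an annulus not containing $z$ is crossed by a path in $H$ and by a $\hf$-open path $\Gamma$, no site of which lies in $H$ or is adjacent to $H$. Then the annulus has four arms at level $p$.
\end{lemma}

\begin{proof}
The two paths cut the annulus into two parts. In neither part does a $p$-open path link them, because such a path would lie in $H$. By planar duality, each part contains a $p$-closed crossing.
\end{proof}

A \textit{system} with centers in $V$ is a finite family $\fA$ of pairwise disjoint annuli centered in $V$, each labeled $1$ or $4$. It \textit{occurs at level $p$} if the annuli labeled $1$ have one arm and those labeled $4$ have four arms at level $p$. Its \textit{weight} $W(\fA)$ is the product of the corresponding numbers $\pi_j(m,n)$. Let $D_p(\rho)$ be the event that $0$ is joined to $\partial B(0,\rho)$ by a path with at most one $p$-closed site.

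\begin{lemma}\label{le:system}
Let $\fA$ be a system of at most $k$ annuli with centers in $V$.
\begin{enumerate}[(a)]
\item Let $w\notin V$ and $d=\dist(w,V)$. There is a system of at most $2k$ annuli, disjoint from $B(w,d/2)$ and of weight at most $C_kW(\fA)$, which occurs whenever $\fA$ does.
\item Suppose that $0\in V$, that $|V|\le4$, that no annulus of $\fA$ contains $0$, and that the annuli labeled $4$ have outer radii at most $2\rho$. Then, for $p<\hf$,
\[
\PP\big(\fA\text{ occurs at level }p,\ D_p(\rho)\,\big|\,U(0)=p\big)\le C_kW(\fA)\,e^{-c\rho/L(p)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From every annulus with center $v$, delete the sites whose distance to $v$ lies in $(|w-v|/3,\,2|w-v|]$. This removes $B(w,d/2)$, and (P1) bounds the change in weight.

\smallskip

(b) For $\rho\le400$ the claim follows from \eqref{eq:four}, so let $\rho>400$. The path in $D_p(\rho)$ meets every sphere $\partial B(0,j)$ with $j\le\rho$. Hence it contains a site of $B(0,\rho)$ at distance at least $\rho/20$ from $V$ and from its own $p$-closed site. This site is within $\rho/400$ of a point $w$ of a fixed net of bounded cardinality. Then $\dist(w,V)\ge\rho/25$, and $A(w;\rho/100,\rho/50)$ has a $p$-open crossing. Apply (a) to each such $w$. By independence, \eqref{eq:four} and (P2), the probability in question is at most
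\[
C_kW(\fA)\big(1+\rho/L(p)\big)^{4k}e^{-c\rho/L(p)},
\]
and the polynomial factor is absorbed by the exponential.
\end{proof}

To \textit{insert} $w$ in a system means to apply Lemma \ref{le:system}(a) and then add the annulus $A(w;0,d/2)$ with the label $1$. This multiplies the weight by at most $C_k\pi_1(d)$. If $w\in V$, we leave the system unchanged.

\medskip

The next variable will bound the size of a branch attached to the origin, truncated at $s(n)$. Let $Y_{n,p}$ be the sum of the following three terms:
\begin{itemize}
\item the number $1$;
\item the number of $y\in B(0,n)\setminus\{0\}$ such that $A(y;0,|y|/2)$ has one arm and $A(0;0,|y|)$ has four arms at level $p$;
\item $s(n)$ times the indicator that $A(0;0,n)$ has four arms at level $p$.
\end{itemize}
It depends only on the weights in $B(0,3n/2)\setminus\{0\}$. We write $Y_{n,p}(z)$ for its translate to $z$.

\begin{lemma}\label{le:Y}
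Let $p<\hf$ and $m\ge n$, and let $O_m$ be the event that $A(0;0,m)$ has one arm. Then
\begin{align}
\EE[Y_{n,p};\,O_m]&\le C\,\frac{\pi_1(m)}{\eps(n)}\,\big(1+n/L(p)\big)^4,\label{eq:Y1}\\
\EE[Y_{n,p};\,O_m\cap D_p(\rho)\mid U(0)=p]&\le C\,\frac{\pi_1(m)}{\eps(n)}\,e^{-c\rho/L(p)},\qquad \rho\ge n/2.\label{eq:Y2}
\end{align}
\end{lemma}

\begin{proof}
For the contribution of $y$, take $A(0;0,|y|)$ with the label $4$ and $A(0;|y|,m)$ with the label $1$, and insert $y$. The resulting weight is at most $C\pi_4(|y|)\pi_1(m)$, and we sum it by \eqref{eq:sums}. The third term contributes $s(n)\pi_4(n)\pi_1(n,m)\asymp\pi_1(m)/\eps(n)$, and the first contributes $\pi_1(m)$. Now use \eqref{eq:four} for \eqref{eq:Y1} and Lemma \ref{le:system}(b) for \eqref{eq:Y2}.
\end{proof}

\section{The order of invasion}\label{se:order}

In this section we first record two deterministic properties of the invasion. We then compare averages over the invaded sites with critical percolation. Put $\cS=\bigcup_i\cS_i$, and let $T(v)$ be the time at which $v$ is invaded, with $T(v)=\infty$ for $v\notin\cS$.

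\begin{lemma}\label{le:burst}
Let $k\ge1$, let $z=X_j$ be the site of largest weight among $X_{i+1},\ldots,X_{i+k}$, and put $p=U(z)$ and $y=X_{i+k}$.
\begin{enumerate}[(a)]
\item The sites $X_i,\ldots,X_{i+k}$ belong to a connected subset of $\cS$ with at most one $p$-closed site.
\item The site $y$ is joined to $z$ by a $p$-open path of at most $k$ steps. If $y\ne z$, then no site of $\cS_{j-1}$ lies in, or is adjacent to, the $p$-open cluster of $y$ in $\TT\setminus\{z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i_0$ be the largest index in $[1,i]$ with $U(X_{i_0})>p$, or $0$ if there is none. If $i_0\ge1$, all boundary sites of $\cS_{i_0-1}$ are $p$-closed. So each of the $p$-open sites $X_l$, $i_0<l\le i+k$, is adjacent to some $X_{l'}$ with $i_0\le l'<l$. This is also true when $i_0=0$. Thus $\{X_{i_0},\ldots,X_{i+k}\}$ is connected.

\smallskip

(b) The only $p$-open boundary site of $\cS_{j-1}$ is $z$. As in (a), the set $\{X_j,\ldots,X_{i+k}\}$ is therefore connected. A $p$-open path that starts at $y\notin\cS_{j-1}$ and avoids $z$ cannot reach the boundary of $\cS_{j-1}$.
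\end{proof}

Given a $p_0$-open circuit $\cO$, with $p_0\le\hf$, we define the \textit{level} $\lambda(y)$ of a site $y$ as the least $p\ge p_0$ such that $y$ belongs to the $p$-open cluster of $\cO$.

\begin{lemma}\label{le:levels}
Suppose that $\cO$ is first reached by the invasion at a time $\sigma<\infty$.
\begin{enumerate}[(a)]
\item For $p\in[p_0,\hf]$, the whole $p$-open cluster of $\cO$ is invaded in finite time. All sites invaded after $\sigma$ and until then are $p$-open.
\item Suppose that $0$ lies outside $\cO$ and that $y,y'$ lie inside it. If $\lambda(y)\le\hf$ and $\lambda(y)<\lambda(y')$, then $T(y)<T(y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As long as the cluster is only partly invaded, there is a $p$-open boundary site, so the next invaded site is $p$-open. This cannot go on forever, since only finitely many $p$-open clusters touch $\cS_\sigma$ and they are finite.

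\smallskip

(b) Suppose that $T(y')\le T(y)$. Starting from $y'$, move repeatedly to a neighbor invaded earlier, and stop on reaching $\cO$. The sites of this path are invaded during $[\sigma,T(y)]$, so they are $\lambda(y)$-open by (a). Hence $\lambda(y')\le\lambda(y)$.
\end{proof}

The following proposition is a one-sided form, for functions of the weights, of the comparison with the incipient infinite cluster in \cite{Ja}. Its proof follows the argument given there.

\begin{proposition}\label{prop:transfer}
Let $Z\ge0$ be a bounded function of finitely many weights, and let $Z(v)$ be its translate to $v$. Then
\[
\limsup_{R\to\infty}\frac1{s(R)}\,\EE\sum_{v\in\cS\cap B(0,R)}Z(v)\;\le\;C\liminf_{m\to\infty}\frac1{\pi_1(m)}\int_0^{1/2}\EE[Z;\,O_m\mid U(0)=p]\,\mathrm dp.
\]
\end{proposition}

\begin{proof}
Fix $m$ such that $Z$ depends only on $B(0,m)$, and let $d=|v|\ge100m$. For $q>\hf$, consider the event that some $q$-open circuit in $A(0;d/8,d/4)$ is joined to infinity by a $q$-open path avoiding $B(v,d/2)$. Apply (P2) to a chain of rectangles of geometrically growing sizes that leads away from $v$. It shows that the event fails with probability at most $Ce^{-cd/L(q)}$.

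Let $Q$ be the infimum of the $q>\hf$ for which the event holds. Then $Q$ is independent of the weights in $B(v,d/2)$. By (P1) and (P2), the variable $(Q-\hf)/\eps(d)$ has an exponential tail, uniformly in $d$. So $Q\to\hf$ in probability as $d\to\infty$, and $d/L(Q)$ is bounded in $L^2$.

\smallskip

For $q>Q$, every site invaded after the first visit to the circuit is $q$-open. In particular, all invaded sites outside $B(0,d/4)$ are $Q$-open. If $v\in\cS$, then $v$ is therefore joined to $\partial B(v,d/2)$ by a $Q$-open path.

Let $\varphi(q)$ be the expectation of $Z$ on the event that $0$ is joined to $\partial B(0,m)$ by a $q$-open path. By (P1) and (P3), the annulus $A(v;m,d/2)$ has a $q$-open crossing with probability at most $C\pi_1(m,d)(1+d/L(q))$. Thus
\[
\EE[Z(v);\,v\in\cS]\le C\,\frac{\pi_1(d)}{\pi_1(m)}\,\EE\big[\varphi(Q)\,(1+d/L(Q))\big].
\]
As $\varphi$ is bounded and continuous, the upper limit of the last expectation as $d\to\infty$ is at most $C\varphi(\hf)$. Finally, $\varphi(\hf)$ is the integral in the statement, and we sum over $v$ by \eqref{eq:sums}.
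\end{proof}

For the reverse comparison, let $v\in A(0;R/3,2R/5)$ and $R\ge100\rho$. Denote by $\cA_R(v,\rho)$ the event that
\begin{itemize}
\item a $\hf$-open path in $B(0,R/2)\setminus B(v,\rho)$ joins a neighbor of $B(v,\rho)$ to a $\hf$-open circuit in $A(0;R/8,R/4)$, and
\item there is a $\hf$-closed circuit in $A(0;R/2,R-1)$.
\end{itemize}
The RSW bounds and the Harris inequality give
\begin{equation}\label{eq:anchor}
\PP(\cA_R(v,\rho))\asymp\pi_1(\rho,R).
\end{equation}
On this event the invasion reaches the open circuit before the closed one. By Lemma \ref{le:levels}(a), it then exhausts the $\hf$-open cluster of the open circuit before time $\tau_R$. This cluster contains every $\hf$-open circuit in $A(v;\rho,2\rho)$.

\begin{corollary}\label{cor:tau}
For large $R$ one has $\EE\,\tau_R\asymp s(R)$. Moreover, the expected number of sites of $\cS\cap B(0,R)$ with weight above $\hf$ is $o(s(R))$.
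\end{corollary}

\begin{proof}
Take $Z=1$ and $Z=\bone_{\{U(0)>1/2\}}$ in Proposition \ref{prop:transfer}. For the lower bound on $\EE\,\tau_R$, note that $T(v)<\tau_R$ if $\cA_R(v,1)$ holds and all of $B(v,1)$ is $\hf$-open. Then sum \eqref{eq:anchor} over $v$.
\end{proof}

\section{Upper bounds}\label{se:upper}

We now classify the pairs of times according to the heaviest site invaded between them. The first bound below is uniform in the largest lag $t'$, which will be needed in Subsection \ref{subse:short}.

\begin{proposition}\label{prop:upper}
Let $\xi=\xi(t)$. For all $r\ge1$ and $t'\ge t$,
\begin{equation}\label{eq:upminus}
\limsup_{R\to\infty}\frac{\EE\,N^-_R(r;t,t')}{s(R)}\le C\,s(r)\,\frac{\eps(\xi)}{\eps(r)}.
\end{equation}
For all $r\ge\xi$ and $K\ge2$,
\begin{equation}\label{eq:upplus}
\limsup_{R\to\infty}\frac{\EE\,N^+_R(r;t,Kt)}{s(R)}\le CK^2\,t\,\frac{\eps(r)}{\eps(\xi)}.
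\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Put $t'=Kt$ in the case of \eqref{eq:upplus}, and let $\ell=4(t'+r)$. To a pair $(i,k)$ that is being counted we associate $x=X_i$, $y=X_{i+k}$, and the site $z$ and weight $p$ of Lemma \ref{le:burst}. Then $z\in\cS\cap B(0,R)$, and each $z$ is associated with at most $(t')^2$ pairs. By Corollary \ref{cor:tau}, we may discard the pairs for which $B(z,\ell)$ contains the origin or an invaded site of weight above $\hf$.

For the remaining pairs, $p<\hf$. Moreover, both $x$ and a neighbor of $z$ are joined to $\partial B(z,\ell)$ by $\hf$-open paths of sites invaded before $z$. Lemmas \ref{le:burst} and \ref{le:planar} then yield the following, where $d=|y-z|\le t'$.
\begin{enumerate}[(i)]
\item The site $y$ is joined to $z$ by a $p$-open path in $B(z,t')$, and $A(z;0,d)$ has four arms at level $p$.
\item There is a connected $\hf$-open set of $t$ sites that contains $z$ and has at most one $p$-closed site.
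\item If $|x-y|\le r$, then $A(x;0,r)$ has one arm. If also $d>8r$, then $A(y;2r,d/2)$ has four arms at level $p$.
\end{enumerate}
For the last assertion, note that this annulus is crossed by the path from $y$ to $z$ and by the path issued from $x$.

\medskip

\noindent\textbf{Step 2.} We prove \eqref{eq:upminus}. Translate $z$ to the origin. Let $E(x,y)$ be the event described by (i)--(iii) with $p=U(0)$, and let $Z$ be the number of pairs $(x,y)$ with $|y|\le t'$ and $|x-y|\le r$ for which it occurs. We bound the right-hand side in Proposition \ref{prop:transfer}, for $m>\ell$.

\smallskip

On $E(x,y)\cap O_m$, the following system $\fA(x,y)$ occurs at level $p$. Start with $A(0;0,d)$, labeled $4$, and $A(0;d,m)$, labeled $1$. If $d\le8r$, insert $y$. If $d>8r$, clear the ball $B(y,d/2)$ by Lemma \ref{le:system}(a), and add $A(y;0,2r)$ with the label $1$ and $A(y;2r,d/2)$ with the label $4$. In either case, insert $x$ last.

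By \eqref{eq:sums}, the insertion of $x$ contributes a factor of at most $Cs(r)$ after summation over $x\in B(y,r)$. Consequently,
\begin{equation}\label{eq:weights}
\begin{split}
\sum_{x,y}W(\fA(x,y))&\le C\pi_1(m)\,s(r)\bigg(\sum_{|y|\le8r}\pi_4(|y|)+\pi_4(r)\sum_{|y|>8r}\frac{\pi_4(r,|y|)^2}{\pi_1(r,|y|)}\bigg)\\
&\le C\pi_1(m)\,\frac{s(r)}{\eps(r)}.
\end{split}
\end{equation}
Here the last sum is at most $Cr^2$ because $2\alpha_4-\alpha_1>2$. Since (i) implies $D_p(d)$, Lemma \ref{le:system}(b) with $\rho=d$ gives
\begin{equation}\label{eq:first}
\EE[Z;\,O_m\mid U(0)=p]\le C\pi_1(m)\,\frac{s(r)}{\eps(r)},\qquad p<\hf.
\end{equation}

\smallskip

For small $L(p)$ we improve this bound by means of (ii). At least $t$ sites $w$ are joined to $0$ by a $\hf$-open path with at most one $p$-closed site. For each such $w$, the system obtained by inserting $w$ in $\fA(x,y)$ occurs, and so does $D_p(\max(d,|w|))$. Splitting $\TT$ into shells of width $L(p)$ and using \eqref{eq:sums}, we find
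\[
\sum_w\pi_1\big(\dist(w,\{0,x,y\})\big)\,e^{-c|w|/L(p)}\le Cs(L(p)).
\]
Markov's inequality, Lemma \ref{le:system}(b) and \eqref{eq:weights} thus show that \eqref{eq:first} holds with the additional factor $s(L(p))/t$. It remains to integrate over $p$. By \eqref{eq:leb} and the polynomial growth of $s\eps$,
\[
\int_0^{1/2}\min\Big(1,\frac{s(L(p))}t\Big)\,\mathrm dp\le C\eps(\xi)+\frac Ct\sum_{2^j\le\xi}s(2^j)\,\eps(2^j)\le C\eps(\xi).
\]
Proposition \ref{prop:transfer} now gives \eqref{eq:upminus}.

\medskip

\noindent\textbf{Step 3.} We prove \eqref{eq:upplus}. One of $x$ and $y$ is at distance at least $r/2$ from $z$. By Lemma \ref{le:burst}(a), the translate of $D_p(r/2)$ to $z$ occurs.

Given $z$, there are at most $Kt$ choices of $x$. There are also at most $Kt\le Ks(\xi)$ choices of $y$, and each of them satisfies (i). Their number is therefore at most $KY_{\xi,p}(z)$. Indeed, either all of them lie in $B(z,\xi)$ and are counted by the first two terms of $Y_{\xi,p}(z)$, or $A(z;0,\xi)$ has four arms at level $p$.

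We apply Proposition \ref{prop:transfer} to the variable $Z$ that equals $K^2t\,Y_{\xi,p}\bone_{D_p(r/2)}$ when $U(0)=p<\hf$ and vanishes otherwise. By \eqref{eq:Y2}, the left-hand side of \eqref{eq:upplus} is at most
\[
\frac{CK^2t}{\eps(\xi)}\int_0^{1/2}e^{-cr/L(p)}\,\mathrm dp .
\]
Finally, \eqref{eq:leb} bounds the integral by $C\eps(r)+C\sum_{1\le2^j\le r}e^{-c2^j}\eps(2^{-j}r)\le C\eps(r)$.
\end{proof}

\section{Lower bounds}\label{se:lower}

To obtain the lower bounds, we prescribe the order of invasion by placing regions with a single entrance inside an open circuit. In the next definition, $\kappa_0>0$ is an absolute constant provided by Lemma \ref{le:pocket}.

\begin{definition}\label{def:pocket}
A site $v$ carries a \emph{pocket} of scale $n$ and level $p$ if there is a site $z$, the \emph{gate}, with $U(z)=p$ such that
\begin{enumerate}[(i)]
\item some circuit in $A(v;2n,5n)$ passes through $z$, and all its other sites are $p$-closed;
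\item the $p$-open cluster of $z$ in $B(v,8n)$ meets both $B(v,n)$ and $\partial B(v,8n)$, and contains at least $\kappa_0s(n)$ sites of $B(v,2n)$.
\end{enumerate}
These sites of $B(v,2n)$ are the \emph{contents} of the pocket.
\end{definition}

For given $v$ and $n$ there is at most one gate, since the cluster of a lighter gate could not cross the circuit of a heavier one. The probability of a pocket with level in a set $I$ is therefore $\int_Ig_n(p)\,\mathrm dp$, where
\[
g_n(p):=\sum_{z\in A(v;2n,5n)}\PP\big(\text{(i) and (ii) hold}\,\big|\,U(z)=p\big).
\]
We call $p$ \textit{admissible at scale $n$} if $\hf-3\eps(m)\le p\le\hf$ for some $m\ge n$. In that case $L(p)\ge cn$.

\begin{lemma}\label{le:pocket}
There are $\kappa_0>0$ and $n_0$ such that $g_n(p)\asymp1/\eps(n)$ whenever $n\ge n_0$ and $p$ is admissible at scale $n$.
\end{lemma}

The proof is given in the appendix. We enlarge $n_0$ so that $3\eps(m)<1/4$ for $m\ge n_0$, and we set $r_0=100n_0$. Two further observations will be used in both constructions.

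\smallskip

First, suppose that $v$ carries a pocket of level $p>p_0$ inside a $p_0$-open circuit $\cO$, and that some $p_0$-open circuit in $A(v;6n,8n)$ belongs to the $p_0$-open cluster of $\cO$. Then the contents of the pocket have level $\lambda=p$. Indeed, (ii) joins them to $\cO$ at level $p$, and (i) prevents a connection at any lower level.

\smallskip

Second, once the weights in $A(v;2n,5n)$ are fixed, the presence of a pocket with level in a given set is a decreasing event in the other weights. The same holds for $\cA_R(v,\rho)$ once the weights outside $B(0,R/2)$ are fixed. After conditioning on these weights, we may thus use the Harris inequality to combine such events with open connections that avoid the conditioned regions.

\subsection{Short distances}\label{subse:short}

We produce pairs of nearby sites whose lag is at least $t$, and then remove the lags above $Kt$ by Proposition \ref{prop:upper}.

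\begin{proposition}\label{prop:short}
There is $K_0$ such that, for $K\ge K_0$ and $r_0\le r\le\xi=\xi(t)$,
\[
\liminf_{R\to\infty}\frac{\EE\,N_R^-(r;t,Kt)}{s(R)}\ge c\,s(r)\,\frac{\eps(\xi)}{\eps(r)}.
\]
\end{proposition}

\begin{proof}
Let $n_1=\lfloor r/100\rfloor$ and $n_2=M\xi$, where the absolute integer $M$ is so large that $\kappa_0s(n_2)\ge t$. Put $\delta=\eps(n_2)$ and $p_0=\hf-3\delta$. For $v\in A(0;R/3,2R/5)$, choose $v_1,v_2$ with $|v_j-v|=50n_j$. Let $G(v)$ be the intersection of the following events.
\begin{itemize}
\item The site $v_1$ carries a pocket of scale $n_1$ with level in $(\hf-2\delta,\hf-\delta)$.
\item The site $v_2$ carries a pocket of scale $n_2$ with level in $(\hf-3\delta,\hf-2\delta)$.
\item There are $p_0$-open circuits in $A(v_1;6n_1,8n_1)$, $A(v_2;6n_2,8n_2)$ and $A(v;100n_2,200n_2)$. Together with $v$, they lie in one $p_0$-open cluster of the set obtained from $B(v,200n_2)$ by removing $B(v_1,5n_1)$ and $B(v_2,5n_2)$. We call the last circuit $\cO$.
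\item The event $\cA_R(v,100n_2)$ holds.
\end{itemize}
The third event has probability at least $c\pi_1(n_2)$, by (P1), (P3) and the Harris inequality. Hence Lemma \ref{le:pocket}, \eqref{eq:anchor} and the second observation above give
\begin{equation}\label{eq:G}
\PP(G(v))\ge c\,\frac{\delta}{\eps(n_1)}\,\frac{\delta}{\eps(n_2)}\,\pi_1(n_2)\,\pi_1(n_2,R)\ge c\,\frac{\eps(\xi)}{\eps(r)}\,\pi_1(R).
\end{equation}

\smallskip

On $G(v)$, the site $v$ has level $p_0$. The contents of the large pocket have a higher level, and those of the small pocket a higher level still. By Lemma \ref{le:levels}(b), each site $y$ in the contents of the small pocket satisfies $T(y)-T(v)\ge t$. It also satisfies $|y-v|\le r$ and $T(y)<\tau_R$. There are at least $cs(r)$ such sites.

\smallskip

Next, we bound these lags from above. Put $p=\hf-\delta$. All sites invaded during $(T(v),T(y)]$ are $p$-open, by Lemma \ref{le:levels}(a). If $T(y)-T(v)\ge|B(0,\rho)|$, then Lemma \ref{le:burst}(a) shows that the translate of $D_p(\rho)$ to $v$ occurs. For $\rho\ge200n_2$, this event and $\cA_R(v,100n_2)$ occur together with probability at most $Ce^{-c\rho/L(p)}\pi_1(\rho,R)$.

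Choose $\rho$, depending on $r$ and $t$ but not on $R$, so that this is less than half of the lower bound in \eqref{eq:G}. Take $t'>\max(|B(0,\rho)|,Kt)$ and sum over $v$. We obtain
\[
\liminf_{R\to\infty}\frac{\EE\,N_R^-(r;t,t')}{s(R)}\ge c\,s(r)\,\frac{\eps(\xi)}{\eps(r)},
\]
with an absolute constant $c$. By \eqref{eq:upminus}, the lags in $[Kt,t']$ contribute at most
\[
Cs(r)\,\frac{\eps(\xi(Kt))}{\eps(r)}\le CK^{-1/3}s(r)\,\frac{\eps(\xi)}{\eps(r)}.
\]
The proposition follows once $K_0$ is large enough.
\end{proof}

\subsection{Long distances}

Here the invasion empties a pocket of scale $\xi$ and is then kept busy, for $Kt$ steps, by a distant pocket whose level is only slightly higher.

\begin{proposition}\label{prop:long}
After enlarging $K_0$ if necessary, for $K\ge K_0$ and $r\ge\xi=\xi(t)\ge r_0$,
\[
\liminf_{R\to\infty}\frac{\EE\,N_R^+(r;t,Kt)}{s(R)}\ge c_K\,t\,\frac{\eps(r)}{\eps(\xi)}.
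\]
\end{proposition}

\begin{proof}
Write $n=\xi$ and $n'=M_Kn$, where the integer $M_K$ is so large that $\kappa_0s(n')\ge Kt$. Since $N_R^+$ decreases in $r$, we may assume that $r\ge1000n'$. Set
\[
p_0=\hf-3\eps(r),\qquad I=\big(p_0,\ \hf-2\eps(r)\big),\qquad \delta=\kappa\,\frac{\eps(n)s(n)}{s(r)},
\]
where $\kappa>0$ is a small absolute constant to be chosen. As $s\eps$ grows polynomially, we can assume that $\delta\le\eps(r)$. All levels below then lie in $[p_0,\hf)$ and are admissible at every scale up to $r$. Fix $v\in A(0;R/3,2R/5)$ and a site $w$ with $|w-v|=7r$.

\medskip

\noindent\textbf{Step 1.} Let $p\in I$, and let $a$ range over a grid of spacing $30n'$ in $B(w,r/4)$. Denote by $F_a(p)$ the event that $a$ carries a pocket of scale $n'$ with level in $(p,p+\delta)$, and that a $p_0$-open circuit in $A(a;6n',8n')$ is joined to $\partial B(w,r)$ by a $p_0$-open path in $B(w,r)\setminus B(a,5n')$. Put $F(p)=\bigcup_aF_a(p)$. We claim that
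\begin{equation}\label{eq:h}
h(p):=\PP(F(p))\ge c_{K,\kappa},\qquad p\in I.
\end{equation}

With $\gamma=\delta/\eps(n')$, Lemma \ref{le:pocket} and the Harris inequality give $\PP(F_a(p))\asymp\gamma\,\pi_1(n',r)$. For $d=|a-a'|>0$, the event $F_a(p)\cap F_{a'}(p)$ requires the two pockets, and one arm in each of $A(a;8n',d/3)$, $A(a';8n',d/3)$ and $A(a;2d,r/2)$. These conditions are independent, so
\[
\PP\big(F_a(p)\cap F_{a'}(p)\big)\le C\gamma^2\,\pi_1(n',d)\,\pi_1(n',r).
\]
Hence the number of $a$ for which $F_a(p)$ holds has mean comparable to
\[
\mu:=\gamma\,\Big(\frac r{n'}\Big)^2\pi_1(n',r)\asymp\kappa\,\frac{\eps(n)s(n)}{\eps(n')s(n')}\ge c_{K,\kappa},
\]
and second moment at most $C(\mu+\mu^2)$. The Cauchy--Schwarz inequality yields \eqref{eq:h}.

\medskip

\noindent\textbf{Step 2.} Let $\cP$ be the event that, for some $p\in I$, the site $v$ carries a pocket of scale $n$ and level $p$, and $F(p)$ holds. From now on, $p$ denotes this level. Let $\cK$ be the event that the five annuli
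\[
A(v;6n,8n),\quad A(v;12n,14n),\quad A(v;2r,4r),\quad A(w;r/2,r),\quad A(v;10r,20r)
\]
contain $p_0$-open circuits, all in one $p_0$-open cluster of $B(v,20r)\setminus(B(v,5n)\cup B(w,r/2))$. Levels are measured from the last of these circuits, which we call $\cO$.

We have $\PP(\cK)\ge c\pi_1(n,r)$. Put $G=\cP\cap\cK\cap\cA_R(v,10r)$. Given the weights in $A(v;2n,5n)$, in $B(w,r/2)$ and outside $B(0,R/2)$, all three events are decreasing in the remaining weights. Therefore
\begin{equation}\label{eq:J}
\PP(G)\ge c_1J,\qquad J:=\frac{\pi_1(n,R)}{\eps(n)}\int_Ih(p)\,\mathrm dp,
\end{equation}
where $c_1$ depends on neither $K$ nor $\kappa$.

\medskip

\noindent\textbf{Step 3.} Call $y\in B(v,2r)$ a \textit{competitor} if $\lambda(y)\in[p,p+\delta]$. We show that, on most of $G$, there are at most $Kt/4+t$ competitors. The event $F(p)$ depends only on $B(w,r)$, and $\cA_R(v,10r)$ only on the complement of $B(v,10r)$. All other conditions used in this step concern $B(v,5r)$. Thus, conditionally on the gate at $v$ and its weight, the first two events contribute an independent factor of at most $Ch(p)\pi_1(r,R)$.

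\smallskip

Let $V_0$ be the number of $y\in B(v,14n)$ such that $A(y;0,n)$ has one arm. It bounds the number of competitors in $B(v,14n)$. The gate $z$ of the pocket at $v$ has four arms in $A(z;0,n)$ (see the appendix), and on $\cK$ the annulus $A(v;16n,r)$ has one arm. We clear the ball of radius $\min(n,|y-z|/2)$ around $y$ by Lemma \ref{le:system}(a), use the arm from $y$ in it, and sum over $y$ and $z$. This gives
\begin{equation}\label{eq:V0}
\EE[V_0;\,G]\le C\,n^2\pi_4(n)\,s(n)\,\pi_1(n,R)\int_Ih(p)\,\mathrm dp\le CtJ.
\end{equation}

\smallskip

Now let $y\notin B(v,14n)$ be a competitor. Take a simple $\lambda(y)$-open path from $y$ to the $p_0$-open cluster of $\cO$, stopped when it first meets this cluster. It stays between the second and the third circuit of $\cK$, and it contains the site $z'$ with $U(z')=\lambda(y)$. Hence $z'\in A(v;12n,4r)$.

The part of the path after $z'$, continued inside the cluster, provides one arm in $A(z';0,|z'-v|/4)$. If $y\ne z'$, this part is not adjacent to the $\lambda(y)$-open cluster of $y$ in $\TT\setminus\{z'\}$, by the minimality of $\lambda(y)$. By Lemma \ref{le:planar}, the annulus $A(z';0,\min(|y-z'|,n))$ has four arms at level $\lambda(y)$, and so also at level $p_0$.

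Since $t\le s(n)$, the number of competitors associated with a given $z'$, truncated at $t$, is at most $Y_{n,p_0}(z')$. If more than $t$ competitors lie outside $B(v,14n)$, we therefore have $V_1\ge t$, where
\[
V_1:=\sum_{z'\in A(v;12n,4r)}\bone_{\{U(z')\in[p,p+\delta]\}}\;Y_{n,p_0}(z')\;\bone_{\{A(z';0,|z'-v|/4)\text{ has one arm}\}}.
\]

Given $p$, the summand indexed by $z'$ depends only on $B(z',|z'-v|/4)$. This ball lies in $B(v,5r)$ and is disjoint from $B(v,8n)$, which determines the pocket at $v$. By \eqref{eq:Y1}, the summand has mean at most $C\delta\,\pi_1(|z'-v|)/\eps(n)$. On $\cK$ the annulus $A(v;9n,r)$ has one arm, and we clear the ball from it by Lemma \ref{le:system}(a). Summing over $z'$ with the help of \eqref{eq:sums}, we get
\begin{equation}\label{eq:V1}
\EE[V_1;\,G]\le C\,\frac{\delta\,s(r)}{\eps(n)}\,J\le C\kappa\,tJ.
\end{equation}

By \eqref{eq:V0}, \eqref{eq:V1} and Markov's inequality, the part of $G$ with more than $Kt/4+t$ competitors has probability at most $C(K^{-1}+\kappa)J$. We choose $K_0\ge4$ and $\kappa$ so that this is at most $c_1J/2$. In view of \eqref{eq:h} and \eqref{eq:J}, the remaining part $G'$ of $G$ satisfies
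\begin{equation}\label{eq:Gprime}
\PP(G')\ge c_K\,\pi_1(n,R)\,\frac{\eps(r)}{\eps(n)}.
\end{equation}

\medskip

\noindent\textbf{Step 4.} Suppose that $G'$ occurs, and let $x$ belong to the contents of the pocket at $v$, so that $\lambda(x)=p$. The distant pocket has at least $Kt$ sites in its contents, and their level lies in $(p,p+\delta)$. By Lemma \ref{le:levels}(b) they are all invaded after $x$, and they are invaded before $\tau_R$. Thus $T(x)+Kt\le\tau_R$.

The same lemma shows that every site of $B(v,2r)$ invaded during $(T(x),T(x)+Kt]$ is a competitor. So at least $(K-1)t-Kt/4-t\ge t$ of the lags $k\in[t,Kt]$ satisfy $X_{T(x)+k}\notin B(v,2r)$. For these lags, $|X_{T(x)+k}-x|\ge r$.

\smallskip

Finally, let $v$ range over a grid of spacing $100n$ in $A(0;R/3,2R/5)$. Pockets with different centers have disjoint contents, so \eqref{eq:Gprime} gives
\[
\EE\,N_R^+(r;t,Kt)\ge c_K\Big(\frac Rn\Big)^2s(n)\,t\,\pi_1(n,R)\,\frac{\eps(r)}{\eps(n)}\ge c_K\,s(R)\,t\,\frac{\eps(r)}{\eps(\xi)}.\qedhere
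\]
\end{proof}

\appendix

\section{}

This appendix contains the proof of Lemma \ref{le:pocket}. It combines the lower bound on pivotal probabilities from \cite{Ke2} with the second moment argument of \cite{Ke1}.

\begin{proof}[Proof of Lemma \ref{le:pocket}]
Take $v=0$, fix $z\in A(0;2n,5n)$, and condition on $U(z)=p$. Suppose that (i) and (ii) of Definition \ref{def:pocket} hold. The two directions along the circuit give two $p$-closed arms from $z$ to distance $n$. The paths from $z$ to $B(0,n)$ and to $\partial B(0,8n)$ give two $p$-open arms, one on each side of the circuit. So $A(z;0,n)$ has four alternating arms, and (P3) implies $g_n(p)\le Cn^2\pi_4(n)$.

\medskip

For the lower bound, let $z\in A(0;3n,4n)$. By (P3), with probability at least $c\pi_4(n)$ there are four well-separated alternating arms from $z$ to distance $n/2$ that extend along disjoint corridors as follows. The two closed arms join into a circuit in $A(0;2n,5n)$ through $z$, one open arm reaches $B(0,n)$, and the other reaches $\partial B(0,8n)$. Call this event $E_z$.

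\smallskip

Let $M$ be the number of sites of $B(0,n/2)$ that are joined to $\partial B(0,2n)$ by a $p$-open path. By (P3), $\EE M\ge cs(n)$. Two sites at distance $d$ are both counted with probability at most $C\pi_1(d)^2\pi_1(d,n)\le C\pi_1(d)\pi_1(n)$. Hence $\EE M^2\le Cs(n)^2$ by \eqref{eq:sums}. The Paley--Zygmund inequality provides $\kappa_0>0$ with $\PP(M\ge\kappa_0s(n))\ge c$.

Let $E'$ be the event that $M\ge\kappa_0s(n)$ and that $A(0;n,2n)$ contains a $p$-open circuit. The RSW bounds and the Harris inequality give $\PP(E')\ge c$.

\smallskip

The event $E'$ depends only on $B(0,2n)$. Given the weights in $A(0;2n,5n)$, both $E_z$ and $E'$ are decreasing in the other weights. So $E_z\cap E'$ has probability at least $c\pi_4(n)$. On this event, the inner open arm from $z$ and the paths counted by $M$ all meet the circuit in $A(0;n,2n)$. Thus (i) and (ii) hold. Summing over $z$, we conclude that $g_n(p)\ge cn^2\pi_4(n)=c/\eps(n)$.
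\end{proof}

\end{document}
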